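# The fine structure of the singular set in the obstacle problem: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Figalli and Serra on the singular set in the classical obstacle problem. Starting from Caffarelli's 1998 expansion at singular points, we estimate the Newtonian potential of the contact set directly. The proof uses no frequency function, second blow-up, thin obstacle problem or epiperimetric inequality. It also gives more: in every dimension, all generic points of a stratum lie locally in a single $C^{2,\alpha}$ manifold.

## 1. Introduction

Let $n\ge2$ and let $u\in C^{1,1}(B_1)$ solve
$$\Delta u=\chi_{\{u>0\}},\qquad u\ge0\qquad\text{in }B_1\subset\mathbb R^n .$$
A free boundary point $x$ is *singular* if $u(x+h)=\frac12h\cdot A_xh+o(|h|^2)$, where $A_x\ge0$ is symmetric with trace one. Let $\Sigma$ be the set of singular points, and put
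$$L_x=\ker A_x,\qquad \Sigma_m=\{x\in\Sigma:\dim L_x=m\}.$$
We call $x\in\Sigma_m$ *generic* if
$$|\{u=0\}\cap B_r(x)|=O(r^{n+1/2})\quad\text{as }r\to0,$$
and *anomalous* otherwise. This gives a partition $\Sigma_m=\Sigma_m^g\cup\Sigma_m^a$. It coincides with the partition in [FS]; see the final remark.

**Theorem 1.** *Let $n\ge2$ and $1\le m\le n-1$.*

* **(a)** *For every $\alpha\in(0,\frac12)$, the set $\Sigma_m^g$ is locally contained in an $m$-dimensional manifold of class $C^{2,\alpha}$.*
* **(b)** *The set $\Sigma^a_{n-1}$ is empty.*
* **(c)** *If $m\le n-2$, then $\Sigma^a_m$ is relatively open in $\Sigma_m$ and $\dim_{\mathcal H}\Sigma_m^a\le m-1$. It is discrete if $m=1$.*
* **(d)** *If $n\ge3$, then $\Sigma_m$ is locally contained in an $m$-dimensional manifold of class $C^{1,\log^{\epsilon_\circ}}$, with $\epsilon_\circ=\frac2{n-2}$.*

In (d), the first derivatives have modulus of continuity $C|\log r|^{-\epsilon_\circ}$.

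Theorem 1 contains every assertion of [FS, Theorem 1.1]. By (a) and (b), the whole top stratum lies locally in a $C^{2,\alpha}$ hypersurface. This gives their statement for $n=2$ and all their statements about $\Sigma_{n-1}$. Parts (a), (c) and (d) give their statements about the lower strata.

### Previous results

Caffarelli [C] proved that $\Sigma_m$ lies locally in a $C^1$ manifold, and Monneau [M] gave another proof. In the plane, Weiss [W] obtained $C^{1,\alpha}$, and Sakai [Sa] described the free boundary by complex analysis. Colombo, Spolaor and Velichkov [CSV] obtained a logarithmic modulus in all dimensions, with exponent $\frac2{n-1}$.

Figalli and Serra [FS] proved:

* part (c), and part (d) with an unspecified exponent;
* part (a) with $C^{1,1}$ in place of $C^{2,\alpha}$, and with $C^2$ when $n=2$;
* part (b) for $n=2$, and $\dim_{\mathcal H}\Sigma_{n-1}^a\le n-3$ for $n\ge3$.

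Higher-order expansions outside lower-dimensional sets were obtained in [FRS] and [FZ]. Savin and Yu [SY1, SY2] developed an iteration for fully nonlinear operators, which gives $C^{1,1-}$ manifolds for the good part of each stratum.

Franceschini and Savin [FrS] showed that the thin obstacle problem has no homogeneous solution of degree in $(2,3)$. Together with the blow-up analysis of [FS], this implies (b); see for example [K, §1.2]. The simplest earlier proof that I know is therefore [FS], with its dimension reduction on the top stratum replaced by [FrS].

### What is new

The main contribution is the proof. It compares with that route as follows.

| Step | [FS] with [FrS] | Here |
|---|---|---|
| Basic tool | Weiss, Monneau and Almgren formulas; second blow-ups | Taylor's formula for a potential (§2) |
| Top stratum | Semiconvexity estimates, Signorini limit, frequency gap | One Green identity (Proposition 4) |
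| Logarithmic rate | Asymptotic convexity and compactness | The inequality $u\ge0$ at two points (Proposition 5) |
| Lower strata | Classification of blow-ups, Federer reduction | A scalar differential inequality and a covering (Proposition 7, §4) |
| $C^2$ regularity | A further monotonicity formula; uniqueness and continuity of cubic blow-ups | One more Taylor term (Lemma 9) |

There are also two improvements that I have not found in the literature. One is the single $C^{2,\alpha}$ manifold in (a), with no exceptional set. The other is the exponent in (d).

Several ideas have antecedents. The potential of the contact set is a classical tool; see [ALS] and [EFW] for recent uses. Proposition 4 was suggested by the half-space integration by parts in [FrS]. Lemma 6 quantifies the zero-capacity argument of [FS]. The gain in normal directions in Lemma 9 is related to [FS, §4] and to the estimate of the odd part of the potential in [K, §3.2].

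### Results used without proof

Apart from textbook facts, we use only two results. Both [C] and Whitney's theorem are also inputs to [FS].

**Theorem A** (Caffarelli [C]; see also [M] and [PSU, Chapter 7]). *The map $x\mapsto A_x$ is continuous on $\Sigma$. The expansion $u(x+h)=\frac12h\cdot A_xh+o(|h|^2)$ is uniform for $x\in\Sigma\cap B_\rho$, for each $\rho<1$.*

**Theorem B** (Whitney–Glaeser; see [St, Chapter VI]). *Let $\theta$ be a concave modulus of continuity and $E\subset\mathbb R^m$ a bounded set. Let $T_a$, $a\in E$, be polynomials of degree at most $k$ with uniformly bounded coefficients, such that*
$$|D^j(T_a-T_b)(b)|\le C|a-b|^{k-j}\theta(|a-b|)\qquad(a,b\in E,\ 0\le j\le k).$$
*Then some $\varphi\in C^{k,\theta}(\mathbb R^m)$ satisfies $\varphi(a)=T_a(a)$ for all $a\in E$.*

Theorem B is usually stated for closed sets. Its hypothesis extends to $\overline E$ by continuity.

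## 2. The potential of the contact set

### Normalization

Theorem 1 is local. Fix a point of $\Sigma_m$, move it to the origin, and replace $u$ by $\rho^{-2}u(\rho\,\cdot)$ with $\rho$ small. Then $u$ is a solution in $B_2$. Put
$$K=\Sigma_m\cap B_{1/2},\qquad\Lambda=\{u=0\}\cap B_1,\qquad r_0=\tfrac1{20}.$$
Constants $C,c>0$ may depend on $n$ and on this normalized solution. They never depend on points of $K$ or on radii.

Let $\Pi_x$ be the orthogonal projection onto $L_x^\perp$. When $x$ is fixed, we write $h''=\Pi_xh$ and $h'=h-h''$.

On $K$ the matrix $A_x$ is continuous and has constant rank. So $\Pi_x$ is continuous, and for small $\rho$ the nonzero eigenvalues of $A_x$ lie in $[c,1]$. Since $u=0$ on $\Lambda$, Theorem A then gives, for small $\rho$,
$$|\Pi_x(y-x)|\le\eta(|y-x|)\,|y-x|\qquad(x\in K,\ y\in\Lambda).\tag{1}$$
Here $\eta>0$ is nondecreasing, $\eta(0^+)=0$, and $\eta^2\le\frac1{2n}$.

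For $x\in K$ and $r>0$ define
$$\delta_x(r)=r^{-n}|\Lambda\cap B_r(x)|,\qquad I_x(r)=\int_{\Lambda\cap B_r(x)}|y-x|^{-n}\,dy .$$
By (1), $\delta_x(0^+)=0$. We omit the subscript $x$ when it is clear.

Let $\Phi$ be the fundamental solution of $-\Delta$, so that $\nabla\Phi(y)=-\kappa y|y|^{-n}$ with $\kappa>0$. Write
$$u=g+\int_\Lambda\Phi(\cdot-y)\,dy .$$
Then $\Delta g=1$ in $B_1$, so each derivative of $g$ is bounded in $B_{3/4}$.

The proof rests on a sign. For $y=x+h\in\Lambda\setminus\{x\}$, the trace of $D^2\Phi$ over $L_x$ satisfies, by (1),
$$\operatorname{tr}_{L_x}D^2\Phi(x-y)=\kappa\Big(n-m-n\frac{|h''|^2}{|h|^2}\Big)|h|^{-n}\ge\frac\kappa2|h|^{-n}.\tag{2}$$

### The splitting

Given $a\in K$ and $0<r\le r_0$, put $S=\Lambda\cap B_{4r}(a)$. The *splitting at $(a,r)$* is $u=v+U$, where
$$U(\xi)=\int_S\big(\Phi(\xi-y)-\Phi(8re_1)\big)\,dy,\qquad v=g+\int_{\Lambda\setminus S}\Phi(\cdot-y)\,dy+\text{const}.\tag{3}$$
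In $B_{4r}(a)$ the function $v$ is smooth and $\Delta v=1$. By Fubini's theorem,
$$U(\xi)=\kappa\int_0^{8r}|S\cap B_s(\xi)|\,s^{1-n}\,ds\ \ge0\qquad(\xi\in B_{4r}(a)).\tag{4}$$

**Lemma 2.** *For every $x\in K$,*
$$\int_\Lambda|y-x|^{-n}\,dy\le C\qquad\text{and}\qquad A_x=D^2g(x)+\int_\Lambda D^2\Phi(x-y)\,dy .$$

*Proof.* Split at $(x,r)$ and let $r\to0$. Since $|S\cap B_s(\xi)|\le C|S|^{1/n}s^{n-1}$, formula (4) gives $U\le Cr|S|^{1/n}=o(r^2)$ in $B_{4r}(x)$. So the harmonic function $v(x+h)-\frac12h\cdot A_xh$ is $o(r^2)$ in $B_{4r}$. By interior estimates,
$$D^2g(x)+\int_{\Lambda\setminus B_{4r}(x)}D^2\Phi(x-y)\,dy=D^2v(x)\longrightarrow A_x .$$
Take the trace over $L_x$. Since $\operatorname{tr}_{L_x}A_x=0$, inequality (2) gives the first claim. The second follows by dominated convergence. ∎

### The modulus

All errors will be measured by the function
$$\omega_x(r)=r+\int_0^r\!\!\int_\Lambda\max\{s,|y-x|\}^{-n-1}\,dy\,ds .$$
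For $d=|y-x|$, the integral in $s$ equals $rd^{-n-1}$ if $d\ge r$. It lies between $d^{-n}$ and $2d^{-n}$ if $d<r$. So Lemma 2 gives $\omega\le C$ on $(0,1]$ and $\omega(0^+)=0$. Moreover,
$$\omega'(r)=1+\int_\Lambda\max\{r,|y-x|\}^{-n-1}\,dy=1+(n+1)\int_r^\infty\frac{\delta(s)}{s^2}\,ds .\tag{5}$$
Thus $\omega$ is $C^2$, increasing and concave. In particular $\omega(\lambda r)\le\lambda\omega(r)$ for $\lambda\ge1$. These facts give
$$r^2\omega''=-(n+1)\delta,\qquad\delta\le r\omega'\le\omega,\qquad I\le\omega\le2I+r\omega'.\tag{6}$$
By (5) and (6), for each $\beta\in(0,1)$,
$$\delta(r)\le Cr^\beta\ \text{ on }(0,1]\quad\Longleftrightarrow\quad\omega(r)\le C'r^\beta\ \text{ on }(0,1],\tag{7}$$
where each constant is controlled by the other and by $\beta$.

**Lemma 3.** *Split at $(a,r)$, and let $x\in K$ with $|x-a|\le r$. Put $M=\int_SD^2\Phi(x-y)\,dy$. Then, with $\delta=\delta_x$ and $\omega=\omega_x$:*

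* **(i)** *$-Cr^2\omega(r)\le v(x)\le0$ and $|\nabla v(x)|\le Cr\sup_{s\le5r}\delta(s)\le Cr\omega(r)$.*
* **(ii)** *$D^2v(x)=A_x-M$ and $|M|\le C\omega(r)$. Some unit vector $e\in L_x$ satisfies $e\cdot Me\ge c\,(\omega(r)-r\omega'(r))$.*
* **(iii)** *$|D^3v|\le C\omega'(r)$ in $B_{2r}(x)$.*

*Consequently,*
$$\big|D_h^j\big(v(x+h)-\tfrac12h\cdot A_xh\big)\big|\le Cr^{2-j}\omega(r)\qquad(|h|<2r,\ j=0,1,2),\tag{8}$$
$$|\Pi_x(y-x)|^2+U(y)\le Cr^2\omega(r)\qquad(y\in\Lambda\cap B_{2r}(x)).\tag{9}$$

*Proof.* Note that $\Lambda\cap B_{3r}(x)\subset S\subset B_{5r}(x)$, and that $\sup_{s\le5r}\delta(s)\le5\omega(r)$.

(i) Since $u$ and $\nabla u$ vanish at $x$, we have $v(x)=-U(x)$ and $\nabla v(x)=-\nabla U(x)$. Estimate $U(x)$ by (4). Estimate $|\nabla U(x)|\le\kappa\int_S|y-x|^{1-n}dy$ by summing over dyadic annuli.

(ii) The identity follows from (3) and Lemma 2. We have $|M|\le CI(5r)$, and (2) gives $\operatorname{tr}_{L_x}M\ge\frac\kappa2I(r)$. Now use (6).

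(iii) If $\xi\in B_{2r}(x)$ and $y\in\Lambda\setminus S$, then $|\xi-y|\ge|y-x|/3\ge r$. Differentiate (3) three times and compare with (5).

Taylor's formula and $r\omega'\le\omega$ give (8). For (9), insert (8) into $v(y)+U(y)=0$. ∎

## 3. Decay of the modulus

### The top stratum

**Proposition 4.** *If $m=n-1$, then $\delta_x(r)\le Cr$ for all $x\in K$ and $r>0$.*

*Proof.* Use coordinates $(y',y_n)$ centered at $x$, with $L_x=\{y_n=0\}$. The function
$$F(y)=\partial_n\big(y_n|y|^{-n}\big)=\Big(1-n\frac{y_n^2}{|y|^2}\Big)|y|^{-n}$$
is harmonic away from $0$. Consider the cone $\mathcal C=\{y\ne0:\ y_n\ge0,\ ny_n^2\le|y|^2/2\}$. The first factor of $F$ is at least $\frac12$ in $\mathcal C$, and both factors decrease as $y_n\ge0$ increases. Hence
$$F(y+se_n)\le F(y)\qquad(y\in\mathcal C,\ s\ge0).\tag{10}$$

For $0<t\le1$ define
$$\psi(y)=F(y)-\frac1t\int_0^tF(y+se_n)\,ds .$$
This function is harmonic in $\{y_n\ge0\}\setminus\{0\}$ and has four properties.

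1. In $\mathcal C$ we have $\psi\ge0$, by (10).
2. In $\mathcal C\cap B_{t/2}$ we have $\psi\ge t^{-n}$. Indeed $F\ge\frac12|y|^{-n}\ge2t^{-n}$ there, while the integral is at most $|y+te_n|^{1-n}\le t^{1-n}$.
3. On $\{y_n=0\}$ we have $\partial_n\psi=\big(F(y)-F(y+te_n)\big)/t\ge0$, by (10) and the evenness of $F$.
4. On $\partial B_{1/2}\cap\{y_n\ge0\}$ we have $|\psi|+|\nabla\psi|\le Ct$.

Let $w(y)=u(y',y_n)+u(y',-y_n)-y_n^2$. On $\{y_n=0\}$ we have $w\ge0$ and $\partial_nw=0$. In $B_{1/2}$,
$$-\Delta w=\chi_\Lambda(y',y_n)+\chi_\Lambda(y',-y_n).$$
Also $w=o(|y|^2)$. Since $w\in C^{1,1}$, interpolation gives $\nabla w=o(|y|)$.

Green's identity on $\Omega_s=\{s<|y|<\frac12,\ y_n>0\}$ reads
$$\int_{\Omega_s}\psi\,(-\Delta w)=\int_{\partial\Omega_s}(w\,\partial_\nu\psi-\psi\,\partial_\nu w).$$
The flat boundary contributes $-\int w\,\partial_n\psi\le0$. The outer hemisphere contributes at most $Ct$. The contribution of the inner hemisphere tends to $0$ as $s\to0$, because $\psi=O(s^{-n})$ and $\nabla\psi=O(s^{-n-1})$ there.

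By (1), $-\Delta w$ vanishes in $\Omega_s\setminus\mathcal C$. Properties 1 and 2 therefore give
$$t^{-n}|\Lambda\cap B_{t/2}|\le Ct .$$
This is the claim for $r\le\frac12$. For larger $r$ it is trivial. ∎

This proves **Theorem 1(b)**.

### The logarithmic rate

**Proposition 5.** *If $n\ge3$, then $\omega_x(r)\le C|\log r|^{-2/(n-2)}$ for all $x\in K$ and $r\le r_0$.*

*Proof.* Split at $(x,r)$. Use (4), the bound $|S\cap B_s(\xi)|\le\min\{|S|,Cs^n\}$, and $\delta(4r)\le4r\omega'(r)$. They give
$$U\le C|S|^{2/n}\le Cr^2(r\omega')^{2/n}\quad\text{in }B_{4r}(x).$$
Take $e$ from Lemma 3(ii). Since $v(x)\le0$ and $A_xe=0$, Taylor's formula for $v$ yields
$$0\le\frac{u(x+re)+u(x-re)}{r^2}\le-c(\omega-r\omega')+Cr\omega'+C(r\omega')^{2/n}.$$
As $r\omega'\le C$, it follows that $\omega\le C(r\omega')^{2/n}$, that is, $\omega^{-n/2}\omega'\ge c/r$. Integrating from $r$ to $r_0$ gives $\omega(r)^{1-n/2}\ge c\log(r_0/r)$. Together with $\omega\le C$, this is the claim. ∎

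### A dichotomy in the lower strata

**Lemma 6.** *If $m\le n-2$, then $\delta_x(r)\le C\omega_x(r)/|\log\eta(r)|$ for all $x\in K$ and $r\le r_0$.*

*Proof.* Split at $(x,r)$ and put $E=\Lambda\cap B_r(x)$. Let $\eta(r)r\le s\le r$. By (1), $E$ lies within distance $s$ of the $m$-plane $x+L_x$. So it can be partitioned into at most $C(r/s)^{n-2}$ measurable sets $E_i$ of diameter less than $s$. By Cauchy–Schwarz,
$$\int_E|E\cap B_s(\xi)|\,d\xi\ge\sum_i|E_i|^2\ge c\,(s/r)^{n-2}|E|^2 .$$
Combining this with (9) and (4), we get
$$Cr^2\omega(r)|E|\ge\int_EU\ge c\,r^{2-n}|E|^2\int_{\eta(r)r}^r\frac{ds}s .$$
Since $|E|=r^n\delta(r)$, the lemma follows. ∎

**Proposition 7.** *Let $m\le n-2$, $0<\varepsilon<\frac12$ and $x\in K$.*

* **(i)** *If $x$ is generic, then $\omega_x(r)\le C_\varepsilon r^{1-\varepsilon}$ on $(0,1]$, with $C_\varepsilon$ independent of $x$.*
* **(ii)** *If $x$ is anomalous, there are $r_1>0$ and a neighborhood $N$ of $x$ in $K$, consisting of anomalous points, such that*
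$$r\omega_z'(r)\le\varepsilon\,\omega_z(r)\qquad(z\in N,\ r\le r_1).\tag{11}$$

*Proof.* For $z\in K$ put $\gamma_z=r\omega_z'/\omega_z$. By (6),
$$r\gamma_z'=\gamma_z(1-\gamma_z)-(n+1)\,\delta_z/\omega_z .$$
By Lemma 6, the last term tends to $0$ with $r$, uniformly in $z$. So there is $r_\varepsilon\le r_0$, independent of $z$, such that
$$r\gamma_z'(r)\ge\varepsilon/4\qquad\text{whenever }r\le r_\varepsilon\text{ and }\gamma_z(r)\in[\varepsilon,1-\varepsilon].\tag{12}$$

*Case 1: $\gamma_x\ge1-\varepsilon$ on $(0,r_\varepsilon]$.* Integration gives $\omega_x(r)\le\omega_x(r_\varepsilon)(r/r_\varepsilon)^{1-\varepsilon}$ on that interval. So the bound in (i) holds, and $x$ is generic.

*Case 2: $\gamma_x<1-\varepsilon$ somewhere in $(0,r_\varepsilon]$.* Let $r$ decrease from there. By (12) and the divergence of $\int_0dr/r$, we reach a radius $r_1$ with $\gamma_x(r_1)<\varepsilon$.

The function $z\mapsto\omega_z'(r_1)$ is continuous, and $z\mapsto\omega_z(r_1)$ is lower semicontinuous by Fatou's lemma. Hence $\gamma_z(r_1)<\varepsilon$ for all $z$ in a neighborhood $N$ of $x$. By (12), $\gamma_z<\varepsilon$ on all of $(0,r_1]$, which is (11). Integration gives $\omega_z(r)\ge\omega_z(r_1)(r/r_1)^\varepsilon$ for $r\le r_1$. By (7), every point of $N$ is anomalous.

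Thus Case 1 occurs exactly at generic points, and Case 2 exactly at anomalous points. ∎

## 4. The anomalous set

We prove **Theorem 1(c)**. Relative openness is part of Proposition 7(ii). In this section, constants do not depend on $\varepsilon$.

Fix an anomalous point and a small $\varepsilon>0$, and take $N$ and $r_1$ as in (11). By Proposition 5, we may decrease $r_1$ so that $\omega_z(r_1)\le\varepsilon$ for all $z\in K$. We may also assume $\operatorname{diam}N\le r_1/5$.

**Claim.** *Every nonempty set $T\subset N$ with $\operatorname{diam}T\le r\le r_1/5$ lies within distance $C\varepsilon r$ of an affine $(m-1)$-plane.*

*Proof.* Choose $x\in T$ with $\omega:=\omega_x(r)\ge\frac12\sup_{z\in T}\omega_z(r)$, and split at $(x,r)$. For $z\in T$ and $s\le5r$, inequalities (6) and (11) give
$$\delta_z(s)\le\varepsilon\omega_z(s)\le10\varepsilon\omega .$$
By Lemma 3(i), applied at each point of $T$, we get $|\nabla v|\le C\varepsilon r\omega$ on $T$.

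Take $M$ and $e$ from Lemma 3(ii) at $x$. Let $z\in T$ and $h=z-x$. Taylor's formula for $\nabla v$, with Lemma 3(iii) and (11), gives
$$|(A_x-M)h|\le C\varepsilon r\omega .\tag{13}$$
Since $|M|\le C\omega\le C\varepsilon$, this implies $|h''|\le C\varepsilon r$.

Let $b$ be the projection of $Me$ onto $L_x$. By (11), $|b|\ge e\cdot Me\ge c\omega$. Taking the component of (13) along $e$ and using $A_xe=0$, we find
$$|b\cdot h'|\le|Me\cdot h|+|M||h''|\le C\varepsilon r\omega .$$
So $h$ lies within $C\varepsilon r$ of the $(m-1)$-plane $L_x\cap b^\perp$, which does not depend on $z$. ∎

If $m=1$, the plane is a point. Taking $T=N$ gives $\operatorname{diam}N\le2C\varepsilon\operatorname{diam}N$. For small $\varepsilon$, the set $N$ is therefore a single point. Hence $\Sigma_1^a$ is discrete.

For general $m$, the Claim shows that $T$ is a union of at most $C\varepsilon^{1-m}$ sets of diameter at most $\varepsilon r$. Iterating, we cover $N$ by $(C\varepsilon^{1-m})^j$ sets of diameter at most $\varepsilon^jr_1$, for every $j$. Therefore
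$$\dim_{\mathcal H}N\le m-1+\frac{\log C}{|\log\varepsilon|}.$$
Countably many such neighborhoods cover $\Sigma_m^a\cap K$, so this set obeys the same bound. Letting $\varepsilon\to0$ proves (c). ∎

## 5. The covering manifolds

We first put Whitney's theorem in geometric form.

**Lemma 8.** *Let $G\subset K$, let $k\in\{1,2\}$, and let $\theta\not\equiv0$ be a concave modulus of continuity. For $x\in G$ let $q_x:L_x\to L_x^\perp$ be homogeneous quadratic maps with uniformly bounded coefficients, and put*
$$\Gamma_x=\{x+h+q_x(h):h\in L_x\}.$$
*Suppose that, whenever $x,z\in G$ and $0<r=|x-z|\le r_0$,*
$$\operatorname{dist}(\xi,\Gamma_x)\le Cr^k\theta(r)\qquad\text{for all }\xi\in\Gamma_z\cap B_r(z).\tag{14}$$
*Then, near $0$, the set $G$ is contained in a $C^{k,\theta}$ graph over $L_0$.*

*Proof.* Let $\pi$ be the projection onto $L_0$. Recall that $L_x\to L_0$ as $x\to0$. By the implicit function theorem, there is a fixed cylinder about $0$ in which each $\Gamma_x$, for $x\in G$ near $0$, is the graph over $L_0$ of a $1$-Lipschitz map $\varphi_x$. These maps are uniformly bounded in $C^3$.

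For $x,z\in G$ near $0$ and $r=|x-z|$, hypothesis (14) gives
$$|\varphi_x-\varphi_z|\le Cr^k\theta(r)\quad\text{on }L_0\cap B_{r/2}(\pi z).$$
Evaluating at $\pi z$ gives $r\le2|\pi x-\pi z|+Cr\theta(r)$. So $r$ is comparable to $|\pi x-\pi z|$.

Let $T_x$ be the Taylor polynomial of degree $k$ of $\varphi_x$ at $\pi x$. Since $r\le C\theta(r)$, we also have $|T_x-T_z|\le Cr^k\theta(r)$ on the same disc. Equivalence of norms on polynomials gives
$$|D^j(T_x-T_z)(\pi z)|\le Cr^{k-j}\theta(r)\qquad(0\le j\le k).$$
Now apply Theorem B to each component. ∎

**Proof of Theorem 1(d).** Take $G=K$, $k=1$ and $q_x=0$. Let $x,z,r,\xi$ be as in (14), and split at $(x,r)$. Since $A_z(\xi-z)=0$, estimate (8) at $z$ gives $|\nabla v(\xi)|\le Cr\omega_z(r)$. Then (8) at $x$ gives
$$\operatorname{dist}(\xi,\Gamma_x)\le C|A_x(\xi-x)|\le Cr\big(\omega_x(r)+\omega_z(r)\big).$$
By Proposition 5, (14) holds with a concave modulus equal to $|\log r|^{-2/(n-2)}$ near $0$. ∎

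It remains to prove (a). Fix $\alpha\in(0,\frac12)$ and define $\beta\in(\frac23,1)$ by
$$1+\alpha=\tfrac32\beta .$$
Constants may now depend on $\alpha$. Let $G=\Sigma_m^g\cap K$. We have
$$\omega_x(r)\le Cr^\beta\qquad(x\in G,\ r\le1).\tag{15}$$
For $m=n-1$ this follows from Proposition 4 and (7). For $m\le n-2$ it is Proposition 7(i).

The next lemma gains one more Taylor term for the normal part of $\nabla v$. The reason is that, along $L_x$, its kernel contains the small factor $y''$.

**Lemma 9.** *For each $x\in G$ there is a homogeneous quadratic map $q_x:L_x\to L_x^\perp$, with uniformly bounded coefficients, such that for every splitting at $(a,r)$ with $|x-a|\le r$,*
$$\big|\Pi_x\nabla v(x+h)-A_x\big(h''-q_x(h')\big)\big|\le Cr^{2+\alpha}+Cr^\beta|h''|\qquad(|h|<2r).\tag{16}$$

*Proof.* Take $x$ as the origin. By (9) and (15), $|y''|\le Cs^{1+\beta/2}$ on $\Lambda\cap B_s$. By (6) and (15), $|\Lambda\cap B_s|\le Cs^{n+\beta}$. Both bounds are trivial for $s>r_0$. Hence
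$$\int_{\Lambda\cap B_s}|y''|\,dy\le Cs^{n+2+\alpha}\qquad\text{for all }s>0.$$
Summing over dyadic annuli gives
$$\int_{\Lambda\cap B_s}\frac{|y''|}{|y|^{n+j}}\,dy\le Cs^{2+\alpha-j}\quad(j=0,1,2),\qquad\int_{\Lambda\setminus B_s}\frac{|y''|}{|y|^{n+3}}\,dy\le Cs^{\alpha-1}.\tag{17}$$

Let $f$ be the restriction of $\Pi_x\nabla v$ to $L_x\cap B_{2r}$. By (3),
$$f(\xi)=\Pi_x\nabla g(\xi)+\kappa\int_{\Lambda\setminus S}\frac{y''}{|\xi-y|^n}\,dy .$$
With derivatives taken along $L_x$, define
$$J_j=D^j(\Pi_x\nabla g)(0)+\kappa\int_\Lambda y''\,D_\xi^j|\xi-y|^{-n}\Big|_{\xi=0}\,dy\qquad(j=0,1,2).$$
These quantities do not depend on $(a,r)$. By (17), the integrals converge absolutely and $|J_j|\le C$. Moreover $J_0=\Pi_x\nabla u(0)=0$, and $J_1=\Pi_xA_x|_{L_x}=0$ by Lemma 2.

Since $\Lambda\cap B_{3r}\subset S\subset B_{5r}$, the bounds (17) also give
$$|D^jf(0)-J_j|\le Cr^{2+\alpha-j}\quad(j=0,1,2),\qquad|D^3f|\le Cr^{\alpha-1}.$$
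Define $q_x(h')\in L_x^\perp$ by $A_xq_x(h')=-\frac12J_2(h',h')$. Taylor's formula yields
$$|f(h')+A_xq_x(h')|\le Cr^{2+\alpha}.$$
Finally, (8) with $j=2$ and (15) give $|\nabla v(h)-\nabla v(h')-A_xh''|\le Cr^\beta|h''|$. Together these two estimates prove (16). ∎

**Proof of Theorem 1(a).** We check (14) for the maps $q_x$ of Lemma 9, with $k=2$ and $\theta(r)=r^\alpha$. Let $x,z,r,\xi$ be as in (14), and split at $(x,r)$. We use this one function $v$ at both points.

Since $\xi\in\Gamma_z\cap B_r(z)$, we have $|\Pi_z(\xi-z)|\le Cr^2$. So (16) and (8), applied at $z$, give
$$|\Pi_z\nabla v(\xi)|\le Cr^{2+\alpha},\qquad|\nabla v(\xi)|\le Cr^{1+\beta}.$$
By (8), both $A_x$ and $A_z$ lie within $Cr^\beta$ of $D^2v(z)$. As $1+2\beta\ge2+\alpha$, it follows that
$$c\,|\Pi_x\nabla v(\xi)|\le|A_x\nabla v(\xi)|\le|A_z\nabla v(\xi)|+Cr^{1+2\beta}\le Cr^{2+\alpha}.$$

Now put $h=\xi-x$ and decompose it with respect to $L_x$. The bound on $|\nabla v(\xi)|$ and (8) at $x$ give $|h''|\le Cr^{1+\beta}$. Then (16) at $x$ yields
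$$\operatorname{dist}(\xi,\Gamma_x)\le|h''-q_x(h')|\le Cr^{2+\alpha}.$$
Lemma 8 now gives (a). This completes the proof of Theorem 1. ∎

**Remark (the two definitions of generic points agree).** This remark is not used above. Let $x\in K$ and $w(h)=u(x+h)-\frac12h\cdot A_xh$. The function $w$ is superharmonic, and it is harmonic where it is positive. So $|w|$ is subharmonic.

Split at $(x,r)$. By (4), $\int_{B_{2r}(x)}U\le Cr^2|S|$. With (8) and the mean value inequality, this gives
$$\sup_{B_r}|w|\le Cr^2\omega_x(r).$$
Conversely, testing $\Delta w=-\chi_\Lambda(x+\cdot)$ with a cutoff function gives
$$\delta_x(r)\le Cr^{-n-2}\int_{B_{2r}}|w| .$$
In view of (15), $x$ is generic exactly when $w=O(|h|^\lambda)$ for every $\lambda<3$, pointwise or, equivalently, in $L^2$ mean. By [FS, §2.1], the frequency of $w$ at $0$ is its order of vanishing in $L^2$ mean. So $x$ is generic exactly when this frequency is at least $3$, which is the definition in [FS].
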